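\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Po}{\mathcal{P}_o}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\lE}{\mathrm{g}}
\newcommand{\sa}{\mathrm{a}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Su}{\mathrm{S}}
\newcommand{\mv}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The volume of $0$-symmetric lattice polytopes]{Lower bounds on the volume of $0$-symmetric lattice polytopes}
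\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice polytopes, Ehrhart polynomial, mixed volumes}
\subjclass[2020]{52B20, 52C07, 52A39, 11H06}

\begin{abstract}
We prove the conjecture of Bey, Henk and Wills that a $0$-symmetric lattice polytope of dimension $d$ with $n$ interior lattice points has volume at least $2^{d-1}(n+1)/d!$. The bound is best possible for every $d$ and every odd $n$, and only cross-polytopes attain it. It follows from a sharp inequality between the two leading coefficients of the Ehrhart polynomial, which we derive from lower bounds on mixed volumes. For $d\leq 4$ we also obtain the conjectured lower bounds on the coefficients of the Ehrhart series, and we show that boxes do not give the corresponding upper bounds.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Po^d$ be the family of $d$-dimensional convex polytopes $P\subset\R^d$ with vertices in $\Z^d$ and $P=-P$. For $A\subset\R^d$ we put $\LE(A)=\#(A\cap\Z^d)$. The coefficients $\lE_i(P)$ of the Ehrhart polynomial and $\sa_i(P)$ of the Ehrhart series are defined by
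\begin{equation*}
\LE(kP)=\sum_{i=0}^d\lE_i(P)\,k^i,\qquad
\sum_{k\geq0}\LE(kP)\,z^k=\frac{\sa_0(P)+\dots+\sa_d(P)\,z^d}{(1-z)^{d+1}}.
\end{equation*}
Here $\lE_d(P)$ is the volume $\vol(P)$, and $2\,\lE_{d-1}(P)$ is the sum of the volumes of the facets, each measured in its own lattice. Moreover, $\sa_d(P)=\LE(\inter P)$ and $\sum_i\sa_i(P)=d!\vol(P)$. For these facts we refer to \cite{BR}.

Minkowski's fundamental theorem, in the form given to it by Blichfeldt and van der Corput (see \cite[p.~51]{GL}), says that
\begin{equation}\label{eq:vdc}
\vol(P)\leq 2^{d-1}\bigl(\LE(\inter P)+1\bigr),\qquad P\in\Po^d.
\end{equation}
Equality holds for the boxes $[-l,l]\times[-1,1]^{d-1}$. In 2007 Bey, Henk and Wills \cite[Conjecture 1.1]{BHW} conjectured the reverse inequality
\begin{equation}\label{eq:bhw}
\vol(P)\geq \frac{2^{d-1}}{d!}\bigl(\LE(\inter P)+1\bigr),\qquad P\in\Po^d,
\end{equation}
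in which the role of the boxes is taken by the cross-polytopes
\begin{equation*}
C_d^\star(2l-1)=\conv\{\pm l\,e_1,\pm e_2,\dots,\pm e_d\}
\end{equation*}
with $2l-1$ interior lattice points. The problem is also discussed by Henk and Tagami \cite{HT}. Without symmetry the sharp lower bound is only $(d\,\LE(\inter P)+1)/d!$, see \cite{BHW}. So \eqref{eq:bhw} asserts that symmetry raises the cost of an interior lattice point from $d$ to $2^{d-1}$ unimodular simplices.

For $d=2$ the conjecture follows from Pick's formula, and in \cite{BHW} it was verified for cross-polytopes. Henk, Henze and Wills \cite{HHW} obtained related bounds for polygons, cross-polytopes and zonotopes. For arbitrary $P\in\Po^d$, Henze \cite{Henze1} proved
\begin{equation*}
\vol(P)\geq\frac{2^d}{d!}\Bigl(\sum_{k=0}^d\binom dk\frac{2^k}{k!}\Bigr)^{-1}\LE(P).
\end{equation*}
This gives the right exponential growth, but it loses a factor of order roughly $\mathrm{e}^{2\sqrt{2d}}$. Our main result is \eqref{eq:bhw} in all dimensions, in a stronger form.

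\begin{theorem}\label{thm:main}
Let $P\in\Po^d$, $d\geq2$, and let $n=\LE(\inter P)$. Then
\begin{equation*}
\vol(P)\;\geq\;\frac2d\,\lE_{d-1}(P)+\frac{2^{d-1}}{d!}\,(n-1)\;\geq\;\frac{2^{d-1}}{d!}\,(n+1).
\end{equation*}
Both inequalities are equalities for $C_d^\star(n)$. If the second one is an equality, then $P$ is a cross-polytope whose facets are unimodular simplices.
\end{theorem}

For $d=2$ the first inequality is Pick's formula. In order to prove the theorem by induction on the dimension we need a statement on mixed volumes. We normalize the mixed volume $\V(A_1,\dots,A_d)$ by $\V(A,\dots,A)=d!\vol(A)$, and we write $A^i$ for an argument which is repeated $i$ times.

\begin{theorem}\label{thm:mixed}
Let $P\in\Po^d$, and let $Q\subset\inter P$ be a $0$-symmetric lattice polytope of any dimension. Then
\begin{equation*}
\V(Q^i,P^{d-i})\geq 2^{d-1}\bigl(\LE(Q)+1-2i\bigr)
\end{equation*}
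holds for $i=0$ and $i=1$. If $\dim Q\geq3$, it also holds for $i=2$.
\end{theorem}

Next we turn to the Ehrhart series. A coefficientwise version of \eqref{eq:bhw}, namely
\begin{equation}\label{eq:coeff}
\sa_i(P)+\sa_{d-i}(P)\geq\binom di\bigl(\sa_d(P)+1\bigr),\qquad 0\leq i\leq d,
\end{equation}
was proved for cross-polytopes in \cite{BHW} and is stated as a conjecture for all $P\in\Po^d$ in \cite{HT}. Theorem \ref{thm:main} is, in particular, the sum of these inequalities. In low dimensions it implies each of them.

\begin{corollary}\label{cor:series}
Let $P\in\Po^d$, $2\leq d\leq4$, and let $n=\LE(\inter P)$. Then
\begin{equation*}
\sa_i(P)\geq\binom di+\binom{d-1}{i-1}(n-1),\qquad 1\leq i\leq d,
\end{equation*}
with equality for $C_d^\star(n)$. In particular, \eqref{eq:coeff} holds.
\end{corollary}

For $d\geq5$ we do not prove \eqref{eq:coeff}. In the opposite direction, Henk and Tagami \cite{HT} suggested that the boxes above maximize $\sa_i(P)+\sa_{d-i}(P)$ for a given number of interior lattice points. For $d\leq3$ this follows from \eqref{eq:vdc}. It fails in the next dimension; for counterexamples to a similar conjecture on the $\lE_i(P)$ see \cite{Henze2}.

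\begin{proposition}\label{prop:box}
There is a $P\in\Po^4$ with one interior lattice point and $\sa_1(P)+\sa_3(P)=184$, whereas this sum is $152$ for $[-1,1]^4$.
\end{proposition}

The paper is organized as follows. Section 2 contains two lemmas on centrally symmetric lattice polytopes. The first is based on the Borsuk--Ulam theorem, and the second deals with polytopes which contain only short zonotopes. Theorem \ref{thm:mixed} is proved in Section 3. The remaining statements are deduced in Section 4.

\section{Mixed volumes and zonotopes}
From now on a lattice polytope may have any dimension, and a centrally symmetric one may have any center. By $\Vol(A)$ we denote the volume of $A$ in its affine hull, normalized so that a unimodular simplex has volume $1$. For a rational subspace $U$ let $A/U$ be the image of $A$ in $\R^d/U$, where the lattice is the image of $\Z^d$. We abbreviate $A/\R b$ by $A/b$. The support function of $A$ is $h_A$, and $A^\ell$ is the face of $A$ with outer normal $\ell$.

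We use the following standard facts, see \cite[Chapters 5 and 7]{Schneider}. Mixed volumes are non-negative, monotone, translation invariant and Minkowski linear, and they satisfy the Aleksandrov--Fenchel inequality
\begin{equation*}
\V(A,B,M_3,\dots,M_d)^2\geq \V(A,A,M_3,\dots,M_d)\,\V(B,B,M_3,\dots,M_d).
\end{equation*}
If $A$ is a lattice polytope parallel to $U$ and $\dim A=\dim U=k$, then
\begin{equation}\label{eq:proj}
\V(A^k,M_{k+1},\dots,M_d)=\Vol(A)\,\V(M_{k+1}/U,\dots,M_d/U).
\end{equation}
For lattice polytopes $M_2,\dots,M_d$ we have $\V(A,M_2,\dots,M_d)=\sum_\ell h_A(\ell)\,\V(M_2^\ell,\dots,M_d^\ell)$, where $\ell$ runs through the primitive vectors of $\Z^d$. We put
\begin{equation*}
\Su(M_2,\dots,M_d)=\sum_\ell \V(M_2^\ell,\dots,M_d^\ell),\qquad \Su(P)=\Su(P^{d-1})=2\,(d-1)!\,\lE_{d-1}(P).
\end{equation*}
If $Q\subset\inter P$ are lattice polytopes, then $h_P(\ell)\geq h_Q(\ell)+1$ for all these $\ell$, and so
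\begin{equation}\label{eq:gap}
\V(P,M_2,\dots,M_d)\geq \V(Q,M_2,\dots,M_d)+\Su(M_2,\dots,M_d).
\end{equation}

The first lemma is a mixed version of the inequality $\Su(P)\geq2^d$. The use of the Borsuk--Ulam theorem for counting facets is due to B\'ar\'any and Lov\'asz \cite{BL}.

\begin{lemma}\label{lem:borsuk}
Let $P\in\Po^d$, $d\geq2$, let $E\subset\R^d$ be a centrally symmetric lattice polytope, and let $0\leq r<\dim E$. Then $\Su(E^r,P^{d-1-r})\geq2^d$.
\end{lemma}
\begin{proof}
Move the center of $E$ to the origin. Let $M_1,\dots,M_{d-1}$ be the arguments and let $A_i$ be the vertex set of $M_i$. We take even weight functions $\omega_i:A_i\to(0,1]$ whose values, for all $i$ and all pairs $\{\pm u\}\subset A_i$, are linearly independent over $\Q$. For $y\in\R^d$ let $A_i(y)$ be the set of those $u\in A_i$ which maximize $y\cdot u+\omega_i(u)$. If we fix one $u\in A_i(y)$, then every other $u'\in A_i(y)$ gives an equation
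\begin{equation}\label{eq:tie}
y\cdot(u-u')=\omega_i(u')-\omega_i(u).
\end{equation}
As long as the sets $A_i(y)$ involved contain no pair $\pm u$, the left hand sides are linearly independent forms on every rational subspace containing $y$. For otherwise there would be a rational relation between the weights. Note also that $\pm u\in A_i(y)$ implies $h_{M_i}(y)\leq\max\omega_i$.

Let $\Sigma$ be a sphere about the origin on which $h_P>1$. We take it so large that, whatever the weights are, it encloses every point which is the unique solution in $\R^d$ or in $E^\perp$ of a system of equations of type \eqref{eq:tie}. Consider the compact set of all $y\in\Sigma$ with $\#A_i(y)\geq2$ for all copies $M_i$ of $P$. Since there are $d-1-r\geq\dim E^\perp$ such copies, this set does not meet $E^\perp$. So $h_E$ has a positive lower bound on it, and we choose the weights for the copies of $E$ smaller than this bound.

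Now let $N$ be the set of all $y\in\Sigma$ with $\#A_i(y)\geq2$ for every $i$. For $y\in N$ no $A_i(y)$ contains a pair $\pm u$. By the choice of $\Sigma$ there are then exactly $d-1$ equations \eqref{eq:tie}. Thus every $A_i(y)$ has two elements, and these sets do not change along some ray which starts at $y$ and stays outside of $\Sigma$. If $\ell$ is the primitive direction of the ray, then $\sum_i\conv A_i(y)$ is a mixed cell of the subdivision of $\sum_iM_i^\ell$ induced by the weights. Different points $y$ give different pairs of a direction and a cell. A small perturbation of the weights makes these subdivisions fine and keeps the cells, and the mixed volume is the sum of the determinants of the mixed cells \cite{HS}. Hence $\#N\leq \Su(M_1,\dots,M_{d-1})$.

Finally, choose odd functions $\sigma_i:A_i\to\{\pm1\}$ independently and uniformly at random. The $d-1$ functions
\begin{equation*}
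y\mapsto\max_{\sigma_i(u)=1}\bigl(y\cdot u+\omega_i(u)\bigr)-\max_{\sigma_i(u)=-1}\bigl(y\cdot u+\omega_i(u)\bigr)
\end{equation*}
are odd and continuous. By the Borsuk--Ulam theorem they have at least two common zeros on $\Sigma$. The common zeros are the points $y\in N$ for which every $\sigma_i$ takes both values on $A_i(y)$. For each $y\in N$ this happens with probability $2^{1-d}$, and so $2^{1-d}\,\#N\geq2$.
\end{proof}

For a lattice polytope $A$ let $L(A)$ be the largest $L$ such that $A$ contains a zonotope
\begin{equation}\label{eq:zonotope}
u+[0,b_1]+\dots+[0,b_L],\qquad u\in\Z^d,\quad b_i\in\Z^d\setminus\{0\}.
\end{equation}
This is the full Minkowski length of Soprunov and Soprunova \cite{SS}. If $L=L(A)$, then all $b_i$ are primitive. A centrally symmetric $A$ with $\LE(A)\geq3$ has $L(A)\geq2$. Indeed, if $c$ is the center and $c+x$, $c+x'$ are lattice points of $A$ with $x'\neq\pm x$, then $A$ contains $c-x+[0,x+x']+[0,x-x']$.

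For a primitive vector $b$ let $\nu_A(b)$ be the number of lines parallel to $b$ which meet $A\cap\Z^d$. Obviously, $\LE(A/b)\geq\nu_A(b)$.

\begin{lemma}\label{lem:short}
Let $A$ be a $0$-symmetric lattice polytope with $\dim A\geq4$ and $L=L(A)\leq3$. Then $A$ contains a zonotope \eqref{eq:zonotope} with
\begin{equation*}
\sum_{i=1}^L\bigl(\nu_A(b_i)-1\bigr)\geq2\,\LE(A)-6.
\end{equation*}
\end{lemma}
\begin{proof}
Let $m=\LE(A)$ and let $\eta(b)$ be the number of lattice points of $A\cap(A-b)$. These points are symmetric about $-b/2$, and $\nu_A(b)=m-\eta(b)$ for primitive $b$. If $L=2$, then $\eta(b)\leq2$ for all $b\neq0$, and every zonotope with two summands will do.

So let $L=3$. Then $\eta(b_1)\geq3$ for some $b_1$. Applying the construction above to the lattice points of $A\cap(A-b_1)$ we find a lattice zonotope $Z=\sum_{i=1}^3[-b_i/2,b_i/2]\subseteq A$. Among all zonotopes of this form we choose one of largest dimension, and we put $U=\lin Z$. The $b_i$ are primitive and their sum lies in $2\Z^d$, so modulo $2$ they are the non-zero elements of a group of order four. We have to show that $\sum_i\eta(b_i)\leq m+3$.

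Two lattice points $u$ and $u'\neq\pm u$ of $A$ are never congruent modulo $2$. Otherwise $\conv\{\pm u,\pm u'\}$ would be the sum of the two $0$-symmetric lattice segments with endpoints $\pm(u+u')/2$ and $\pm(u-u')/2$, and so $L\geq4$. Let $\Gamma$ be the graph whose vertices are the sets $\{\pm u\}$, $u\in A\cap\Z^d$, and in which $\{\pm u\}$ is joined to $\{\pm(u+b_i)\}$ whenever both are vertices. It is a simple graph with $(m+1)/2$ vertices and $\frac12\sum_i\eta(b_i)$ edges, and each of its components has at most four vertices. We need that the number of edges exceeds the number of vertices by at most one. Since $\dim A\geq4$, there is a component outside of $U$.

First let $\dim U=3$. A component with more edges than vertices contains a triangle, and its excess is at most two. A triangle through $\{\pm u\}$ uses all three $b_i$ and forces $2u=\pm b_1\pm b_2\pm b_3$. So triangles occur only in the component formed by the vertices of $Z$. A cycle outside of $U$ would lift to a parallelogram with sides $b_i$, $b_j$. Together with two facets of $Z$ we would have three translates of $[0,b_i]+[0,b_j]$ in $A$, and hence $L\geq4$. Thus the components outside of $U$ are trees, and the total excess is at most $2-1$.

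Now let $\dim U=2$. Inside $U$ there are at most four vertices, so the excess there is at most two. If $u,u+b_i\in A$ for a lattice point $u\notin U$, we could repeat the construction with $x=u+b_i/2$ and a vertex $x'$ of $\sum_{j\neq i}[-b_j/2,b_j/2]$ not parallel to $b_i$. This would give a three-dimensional $Z$. Thus the vertices outside of $U$ are isolated, and again the total excess is at most one.
\end{proof}

\section{Lower bounds on $\V(Q^i,P^{d-i})$}
This section is devoted to the proof of Theorem \ref{thm:mixed}, which is by induction on $d$. We write $n=\LE(Q)$ and $\V_i=\V(Q^i,P^{d-i})$. The case $d=1$ is clear, so let $d\geq2$.

If $\dim Q<d$, we pick a primitive vector $v\in P\setminus\lin Q$ and replace one copy of $P$ by $[-v,v]$. By \eqref{eq:proj} we get $\V_i\geq2\,\V((Q/v)^i,(P/v)^{d-1-i})$. Since $Q/v$ lies in the interior of $P/v$, has the same dimension as $Q$ and contains at least $n$ lattice points, we are done by induction.

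Hence we may assume $\dim Q=d$. By \eqref{eq:gap} and Lemma \ref{lem:borsuk} we have $\V_0\geq \V_1+2^d$ and $\V_1\geq \V_2+2^d$. So it suffices to treat $i=1$ for $d=2$, and $i=2$ for $d\geq3$. For $d=2$, Pick's formula and \eqref{eq:gap} give $\V_1\geq\Vol(Q)+\Su(Q)=2(n-1)$.

For $d=3$ we use a second induction on $n$ and pass to the convex hull $Q'$ of the $n'$ interior lattice points of $Q$, as is done for polygons in \cite{HaS}. The formulas of Pick and Euler show that $\Su(Q)=2(n-n')-4$, and by induction $\Vol(Q)-\Su(Q)\geq \V(Q',Q,Q)\geq4(n'-1)$. Therefore
\begin{equation*}
\V_2\geq\Vol(Q)+\Su(Q)\geq4(n'-1)+4(n-n')-8=4(n-3).
\end{equation*}
The same formulas show that a $0$-symmetric lattice polytope $J$ satisfies
\begin{equation}\label{eq:lowdim}
\Vol(J)\geq \LE(J)-1\ \text{ if }\dim J=2,\qquad \Vol(J)\geq2\,\LE(J)-6\ \text{ if }\dim J=3.
\end{equation}

For the rest of the section let $d=\dim Q\geq4$. We set
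\begin{equation*}
\mv{A,B,C}=2^{2-d}\,\V(A,B,C,P^{d-3}),\qquad X=\mv{Q,Q,P},
\end{equation*}
and we assume, contrary to the claim, that
\begin{equation}\label{eq:contra}
X<2n-6.
\end{equation}
The plan is as follows. Zonotopes in $Q$ will give a direction in which the lattice points of $Q$ lie, on average, more than two on a line. We then split these points into layers and estimate $X$ so that, up to additive constants, the first layer is counted once and every other layer three times.

If $U$ is a rational subspace of codimension $q<d$, then the interior of $P/U$ contains the $q$-dimensional polytope $Q/U$, which has at least $2q+1$ lattice points. So by induction
\begin{equation}\label{eq:fat}
\Vol(P/U)\geq2^q(q+1).
\end{equation}
Let $A\subseteq Q$ be a $0$-symmetric lattice polytope containing a zonotope \eqref{eq:zonotope} with primitive $b_i$. Replacing one copy of $A$ by the zonotope and using the theorem in dimension $d-1$ we find
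\begin{equation}\label{eq:zon}
\mv{A,A,P}\geq\sum_i\bigl(\nu_A(b_i)-1\bigr),
\end{equation}
and, if $\dim A\geq4$, also $\mv{A,A,A}\geq\sum_i(\nu_A(b_i)-3)$. Together with Lemma \ref{lem:short}, and with \eqref{eq:proj}, \eqref{eq:lowdim} and \eqref{eq:fat} in the first case, this gives
\begin{equation}\label{eq:three}
\mv{A,A,A}\geq\begin{cases}2\,\LE(A)-6,&\text{if }\dim A=3,\\ 2\,\LE(A)-6-2L(A),&\text{if }\dim A\geq4\text{ and }L(A)\leq3.\end{cases}
\end{equation}

Let $L=L(Q)$. By \eqref{eq:contra}, \eqref{eq:zon} and Lemma \ref{lem:short} we have $L\geq4$. We fix a primitive vector $w$ for which $m_0=\nu_Q(w)$ is minimal. The numbers $n$ and $m_0$ are odd, and \eqref{eq:zon} yields
\begin{equation}\label{eq:threshold}
L\,(m_0-1)\leq2n-8,\qquad\text{in particular}\qquad n\geq2m_0+3.
\end{equation}

Let $m_j$ be the number of lines parallel to $w$ which contain more than $j$ lattice points of $Q$, and let $T$ be the last index with $m_T>0$. Then $n=m_0+\dots+m_T$. By \eqref{eq:threshold} we have $T\geq2$, and $L\leq5$ if $T=2$. For $0\leq j\leq T$ we put
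\begin{equation*}
E_j=\conv\{u\in\Z^d: u\in Q,\ u+jw\in Q\},\qquad J_j=E_j/w,\qquad K=P/w.
\end{equation*}
The polytope $E_j$ is symmetric about $-jw/2$ and has $m_j+\dots+m_T$ lattice points. Hence
\begin{equation}\label{eq:length}
L\geq j+L(E_j),\qquad\text{and}\qquad L\geq j+2\ \text{ if }\LE(E_j)\geq3.
\end{equation}
The $J_j$ form a decreasing sequence of $0$-symmetric lattice polytopes in $\inter K$ with $\LE(J_j)\geq m_j$.

Let $\varepsilon=1$ if $T$ is even, and $\varepsilon=0$ otherwise. No chord of $Q$ parallel to $w$ is longer than the one through the origin, so the latter carries $T+\varepsilon$ lattice points. Thus all $m_j$ are odd, with one exception: if $T$ is odd, then $m_T$ is even and $\LE(J_T)\geq m_T+1$.

For polytopes in $\R^d/w$ we set $[A,B,C]=2^{2-d}\,\V(A,B,C,K^{d-4})$. Since $E_j+[0,(j-i)w]\subseteq E_i$ for $i\leq j$, we get from \eqref{eq:proj}
\begin{equation}\label{eq:move}
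\mv{E_i,B,C}\geq\mv{E_j,B,C}+(j-i)\,[B/w,C/w,K].
\end{equation}
We say that the argument is \emph{moved} from $E_i$ to $E_j$, and we call the last term the \emph{gain} of the move. The next lemma bounds the gains.

\begin{lemma}\label{lem:gains}
Let $J\subseteq J'\subseteq J''\subseteq J_0$ be $0$-symmetric lattice polytopes, and let $m=\LE(J)$ and $k=\dim J\geq1$.
\begin{enumerate}
\item[{\rm i)}] $[K,K,K]\geq m_0+1$ and $[J,K,K]\geq m-1$.
\item[{\rm ii)}] If $k\geq3$, then $[J,J,K]\geq m-3$ and $[J,J,J]\geq2$. If in addition $m\geq9$, then $[J,J,J]\geq3$.
\item[{\rm iii)}] If $k\leq2$, $\dim J'\geq2$ and $\dim J''\geq3$, then $[J,J',K]\geq\frac2k(m-1)$ and $[J,J',J'']\geq\frac1k(m-1)$.
\item[{\rm iv)}] If $k\leq2$, then $[J,K,K]\geq\frac3k(m-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) and the first inequality of ii) are Theorem \ref{thm:mixed} in dimension $d-1$. For $k=3$ we get $[J,J,J]\geq(m-3)/2$ from \eqref{eq:proj}, \eqref{eq:lowdim} and \eqref{eq:fat}, and here $m\geq7$. For $k\geq4$ we replace the copies of $J$ by three linearly independent segments $[-v,v]$, and \eqref{eq:fat} gives $[J,J,J]\geq 2(d-3)\geq4$.

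In iii) we replace $J'$ by $J$ if $k=2$, and by a lattice segment $[-v,v]$ not parallel to $J$ if $k=1$. Likewise, $J''$ is replaced by a segment $[-v',v']$ independent of the first two arguments. Since $\Vol(J)\geq m-1$, the claims follow from \eqref{eq:proj} and \eqref{eq:fat}.

These two formulas also give $[J,K,K]\geq(d-1)(m-1)$ for $k=1$, and $[J,K,K]\geq[J,J,K]\geq(d-2)(m-1)/2$ for $k=2$. So for iv) only the case $k=2$, $d=4$ remains. Let $J$ have $2t\leq m-1$ boundary lattice points. Then $J$ is a translate of $[0,b_1]+\dots+[0,b_t]$ with primitive $b_i$, and $\Vol(K/b_i)\geq4\Vol(J/b_i)+4$ by \eqref{eq:gap}, \eqref{eq:proj} and \eqref{eq:fat}. Summing over $i$ and using Pick's formula we obtain $[J,K,K]\geq\Vol(J)+t=2m-2-t\geq\frac32(m-1)$.
\end{proof}

Let $s$ be the last index with $\dim J_s\geq3$. It exists because $\dim J_0=d-1$.

\begin{lemma}\label{lem:snull}
We have $s\geq1$.
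\end{lemma}
\begin{proof}
Suppose $s=0$. We start with $X=\mv{E_0,E_0,P}$. For $j=1,\dots,T$ in turn we move the first argument to $E_j$, and then, if $\dim J_j\geq1$, the second one. The very first move gains at least $m_0-1\geq6$. To an index $j\geq1$ we assign the move of the second argument to $E_j$ and the move of the first one away from $E_j$.

By Lemma \ref{lem:gains} iv), an index $0<j<T$ receives at least $3m_j-3$ if $\dim J_j=2$, and at least $3m_j+3$ otherwise. The index $T$ receives at least $3(\LE(J_T)-1)\geq3m_T-3\varepsilon$, provided that in the case $\dim J_T=2$ we add the remainder $\mv{E_T,E_T,P}\geq T\,[J_T,J_T,K]\geq2(\LE(J_T)-1)$.

Let $p$ be the number of indices $0<j<T$ with $\dim J_j=2$, and let $D=n-2m_0\geq3$. Then \eqref{eq:contra} implies
\begin{equation*}
D+5+3(T-1-p)-3\varepsilon<3p.
\end{equation*}
This is impossible for $p\leq1$, and also for $p=2$, where $T-3\geq\varepsilon$. So $p\geq3$ and $D<3p-2$. Since $n-m_0>5p$, we get $m_0\geq9$. Now $L\geq p+2$ by \eqref{eq:length}, and \eqref{eq:threshold} gives $2D\geq4+8(p-2)$. As $D$ is odd, it follows that $D\geq4p-5\geq3p-2$, a contradiction.
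\end{proof}

For $0\leq j\leq s$ we put $\mu_j=m_j-7$, except that $\mu_s=m_s-6$ if $s=T$ is odd. The $\mu_j$ form a non-increasing sequence of even non-negative integers, and $\LE(J_j)\geq\mu_j+7$. Furthermore, let
\begin{equation*}
M=\mu_1+\dots+\mu_s,\qquad \Lambda=n-\sum_{j=0}^s(\mu_j+7),\qquad \lambda=L-s-2.
\end{equation*}
Then $\Lambda\equiv s \pmod 2$. We have $\Lambda=\LE(E_{s+1})$ if $T>s$, and $\Lambda=\varepsilon-1$ if $T=s$. By \eqref{eq:length} we know that $\lambda\geq0$, and that $\lambda\geq1$ if $\Lambda\geq3$. Finally, let $\Pi$ be the largest even integer with
\begin{equation}\label{eq:pi}
\mv{E_s,E_s,E_s}\geq\mu_s+4+2\Lambda+\Pi.
\end{equation}

\begin{lemma}\label{lem:tail}\hfill
\begin{enumerate}
\item[{\rm i)}] If $T>s$, then $m_T\leq\mu_s+5$,
\begin{equation*}
\Pi\geq\Pi_0:=\sum_{s<j<T}\max\{2,m_j-3\}-2\varepsilon,
\end{equation*}
and $\Lambda-\Pi\leq3\lambda+\max\{3,m_T-1\}\leq3\lambda+\mu_s+4$.
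\item[{\rm ii)}] If $s=1$ and $T=2$, then $\Pi\geq\Lambda-5$.
\item[{\rm iii)}] If $s=2$, then $\Pi\geq0$. If in addition $\lambda=0$, then $\Pi\geq\Lambda+2$.
\item[{\rm iv)}] If $s\geq3$, then $\Pi+2\mu_s\geq0$. If $s=3$, then $\Pi+2\mu_3\geq2$, and $\Pi+\mu_3\geq4$ for $\Lambda\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Since $\dim J_T<\dim J_s$, we have $m_T\leq m_s-2=\mu_s+5$. We start with $\mv{E_s,E_s,E_s}$. For $j=s+1,\dots,T$ in turn we move the first argument to $E_j$, then the second one if $\dim J_j\geq1$, and then the third one if $\dim J_j\geq2$. The very first move gains $[J_s,J_s,K]\geq\mu_s+4$. By Lemma \ref{lem:gains}, the moves of the second and third argument to $E_j$ together gain at least $2(\LE(J_j)-1)$. The move of the first argument away from $E_j$, $s<j<T$, gains at least $\max\{4,m_j-1\}$. Adding up we get $\Pi\geq\Pi_0$.

In $\Lambda-\Pi_0$ an index $s<j<T$ contributes at most $3$ if $m_j\geq3$, and $-1$ otherwise. The index $T$ contributes $m_T+2\varepsilon$, which is at most $3$ if $m_T\leq2$. By \eqref{eq:length} there are at most $\lambda$ indices $j>s$ with $m_j\geq3$. This proves i).

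We also need a variant of this estimate for $T>s$. Since $E_s$ contains a segment parallel to $w$, we have $\dim E_s\geq4$. By \eqref{eq:gap} and Lemma \ref{lem:borsuk} we gain $4$ by replacing one copy of $P$ in $\mv{E_s,E_s,E_s}$ by $Q=E_0$. We move this fourth argument to $E_s$ and then make the same moves as before. In their gains $K$ is now replaced by $J_s$. So the first of them gains $[J_s,J_s,J_s]$, and by Lemma \ref{lem:gains} the others gain at least half of the bounds used above. Thus
\begin{equation}\label{eq:fourth}
\mv{E_s,E_s,E_s}\geq4+(s+1)\,[J_s,J_s,J_s]+\Lambda+\Pi_0/2.
\end{equation}

ii) Here $\Lambda=m_2=\LE(E_2)$. For $m_2\leq3$ the claim follows from $\Pi_0=-2$, so let $m_2\geq5$. Then $E_2$ is not a segment, because $L\leq5$. Two moves give
\begin{equation*}
\mv{E_1,E_1,E_1}\geq(\mu_1+4)+(m_2-1)+\mv{E_2,E_2,E_1},
\end{equation*}
and it suffices to show that the last term is at least $2m_2-4$. If $\dim E_2=3$, then $\dim J_2=2$, and one more move and \eqref{eq:three} give the lower bound $(m_2-1)+(2m_2-6)$. If $E_2$ is parallel to a plane $U$, then $E_1/U$ is centrally symmetric of dimension at least two, and so it contains a sum of two lattice segments. Now \eqref{eq:proj}, \eqref{eq:lowdim} and \eqref{eq:fat} give the lower bound $2(m_2-1)$.

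iii) Note that $E_2+w\subseteq Q$ is $0$-symmetric and $L(E_2)\leq\lambda+2$. If $T=2$, then $\Lambda=0$ and $\lambda\leq1$. By \eqref{eq:three} we get $\Pi\geq m_2-3\geq4$ for $\dim E_2=3$, and $\Pi\geq m_2-7-2\lambda\geq2-2\lambda$ for $\dim E_2\geq4$.

If $T>2$, then $\Pi\geq\Pi_0\geq0$. If moreover $\lambda=0$, then $\Lambda=2$, and we need $\mv{E_2,E_2,E_2}\geq m_2+5$. For $m_2\leq9$ this follows from \eqref{eq:fourth} and Lemma \ref{lem:gains} ii). For $m_2\geq11$ it follows from \eqref{eq:three}, which gives the lower bound $2m_2-6$.

iv) If $T=s$, we use $P\supseteq E_s+[0,sw]$ to get $\mv{E_s,E_s,E_s}\geq s\,[J_s,J_s,J_s]\geq2s$. So $\Pi+\mu_s\geq2s-4-2\Lambda$, which implies all claims.

If $T=s+1$ is even, then $\Pi\geq-2$ by i), and $\Pi+\mu_s\geq2s+1-m_T$ by \eqref{eq:fourth}. The first bound gives $\Pi+2\mu_s\geq2$ for $\mu_s\geq2$, and the second one does so for $\mu_s=0$, where $m_T\leq5$. The second one also covers the case $s=3$, $\Lambda=1$.

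In the remaining cases $\Pi_0\geq0$, and for $s=3$ we have $\Pi_0\geq2$ and $\Lambda\geq3$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:mixed}]
Let $1\leq j\leq s$. In $X=\mv{E_0,E_0,P}$ we move the first and then the second argument directly to $E_j$. Next we replace the third argument $P$ by $E_0$, which gains $4$ by \eqref{eq:gap} and Lemma \ref{lem:borsuk}, and we move it to $E_j$. By Lemma \ref{lem:gains} this yields
\begin{equation}\label{eq:jump}
\begin{split}
X&\geq j\bigl([J_0,K,K]+[J_j,K,K]+[J_j,J_j,K]\bigr)+4+\mv{E_j,E_j,E_j}\\
&\geq j\,(\mu_0+2\mu_j+16)+4+\mv{E_j,E_j,E_j}.
\end{split}
\end{equation}
Moving three arguments by one step we obtain
\begin{equation}\label{eq:step}
\begin{split}
&\mv{E_{j-1},E_{j-1},E_{j-1}}-\mv{E_j,E_j,E_j}\\
&\qquad\geq[J_{j-1},J_{j-1},K]+[J_j,J_{j-1},K]+[J_j,J_j,K]\geq\mu_{j-1}+2\mu_j+12.
\end{split}
\end{equation}
We compare three lower bounds on $X$ with $2n-6=14s+8+2\mu_0+2M+2\Lambda$. The first combines \eqref{eq:jump} for $j=1$, \eqref{eq:step} for $j=2,\dots,s$ and \eqref{eq:pi}, and it equals $12s+12+\mu_0+3M+2\Lambda+\Pi$. The second combines \eqref{eq:jump} for $j=s$ and \eqref{eq:pi}. The third is $L(m_0-1)$. In view of \eqref{eq:contra}, and since $\mu_0$, $M$ and $\Pi$ are even, they give
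\begin{align}
M+\Pi&\leq\mu_0+2s-6,\label{eq:A}\\
2s+(s-2)\mu_0+(2s+1)\mu_s+\Pi&<2M,\label{eq:B}\\
(s+\lambda)\mu_0+6\lambda+4-8s&<2M+2\Lambda.\label{eq:C}
\end{align}
Inserting \eqref{eq:A} in the other two inequalities we find
\begin{align}
(s-4)(\mu_0-2)+4+(2s+1)\mu_s+3\Pi&<0,\label{eq:D}\\
(s+\lambda-2)\mu_0+6\lambda+16-12s&<2(\Lambda-\Pi).\label{eq:E}
\end{align}
We show that this contradicts Lemma \ref{lem:tail} for every value of $s$.

\smallskip
\emph{The case $s\geq4$.} Here $\Pi+2\mu_s\geq0$. So \eqref{eq:B} is false if $\mu_0=0$, and \eqref{eq:D} is false if $\mu_0\geq2$.

\smallskip
\emph{The case $s=3$.} By \eqref{eq:D} we have $\mu_0\geq8+7\mu_3+3\Pi$. If $\Lambda\leq1$, then $\Pi+\mu_3\geq4$ gives $\mu_0+2\Pi\geq28$, whereas \eqref{eq:E} implies $\mu_0+2\Pi<22$. If $\Lambda\geq3$, then $\lambda\geq1$, and $\Pi+2\mu_3\geq2$ gives $\mu_0\geq14+\mu_3$. Hence \eqref{eq:E} implies $\Lambda-\Pi>3\lambda+\mu_3+4$, contrary to Lemma \ref{lem:tail} i).

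\smallskip
\emph{The case $s=2$.} Since $\Pi\geq0$, we get $\mu_1\geq\mu_2+4$ from \eqref{eq:B} and $\mu_0\geq\mu_1+2$ from \eqref{eq:A}. The Aleksandrov--Fenchel inequality and Lemma \ref{lem:gains} show that
\begin{align*}
[J_1,K,K]^2&\geq(\mu_1+4)(\mu_0+8)>\bigl(\mu_1+\tfrac{13}2\bigr)^2,\\
[J_2,J_1,K]^2&\geq(\mu_2+4)(\mu_1+4)>\bigl(\mu_2+\tfrac{11}2\bigr)^2.
\end{align*}
In \eqref{eq:jump} and \eqref{eq:step} these terms were estimated by $\mu_1+6$ and $\mu_2+4$. So \eqref{eq:A} improves to
\begin{equation}\label{eq:A2}
M+\Pi\leq\mu_0-4.
\end{equation}
In particular, $\mu_0\geq\mu_2+8$ and $[J_2,K,K]^2\geq(\mu_2+4)(\mu_0+8)\geq(\mu_2+8)^2$. Hence we may add $4$ to the left hand side of \eqref{eq:B}. This gives $\mu_1\geq\mu_2+6$, and so $\mu_0\geq2\mu_2+10$ by \eqref{eq:A2}. Now \eqref{eq:C} and \eqref{eq:A2} imply $2(\Lambda-\Pi)>\lambda(\mu_0+6)-4$. Since $\Lambda-\Pi$ is even, we conclude that
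\begin{equation*}
\Lambda-\Pi\geq\lambda\,(\mu_2+8).
\end{equation*}
This contradicts Lemma \ref{lem:tail} iii) if $\lambda=0$ or $T=2$, and Lemma \ref{lem:tail} i) otherwise.

\smallskip
\emph{The case $s=1$.} Here $\lambda\geq1$ because $L\geq4$, and \eqref{eq:E} reads
\begin{equation}\label{eq:last}
\Lambda-\Pi>5+\tfrac12(\lambda-1)(\mu_0+6).
\end{equation}
By Lemma \ref{lem:tail} ii) we must have $T\geq3$, and so $\Pi\geq\Pi_0\geq\max\{2,m_2-3\}$. If $\lambda=1$, then $\LE(E_3)\leq2$ by \eqref{eq:length}. Thus $\Lambda\leq m_2+2$, contrary to \eqref{eq:last}. So $\lambda\geq2$. From \eqref{eq:A} and $\mu_1\geq m_T-5$ we get $\mu_0+6\geq\mu_1+\Pi+10\geq2\max\{6,m_T+1\}$. Then \eqref{eq:last} gives
\begin{equation*}
\Lambda-\Pi>5+(\lambda-1)\max\{6,m_T+1\}\geq3\lambda+\max\{3,m_T-1\},
\end{equation*}
contrary to Lemma \ref{lem:tail} i).

Hence \eqref{eq:contra} is impossible, that is, $\V_2\geq2^{d-1}(n-3)$.
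\end{proof}

\section{The volume and the Ehrhart series}
Let $P\in\Po^d$, $d\geq2$, and $n=\LE(\inter P)$. We use the decomposition of Betke and McMullen \cite{BM}, see also \cite{Stapledon}:
\begin{equation*}
\sum_{i=0}^d\sa_i(P)\,z^i=\sum_{i=0}^d\alpha_i\,z^i+z\sum_{i=0}^{d-1}\beta_i\,z^i,\qquad \alpha_i=\alpha_{d-i},\quad\beta_i=\beta_{d-1-i}.
\end{equation*}
Here $\sum_i\alpha_iz^i$ is the numerator of the Ehrhart series of $\bd P$. So $\sum_i\alpha_i=\Su(P)$, $\alpha_1=\LE(\bd P)-d$ and $\beta_0=n-1$. Moreover, $\alpha_i$ is at least the $i$-th entry of the $h$-vector of any lattice triangulation of $\bd P$. Pulling the vertices in antipodal pairs gives a centrally symmetric triangulation, and by a theorem of Stanley \cite[Theorem 3.1]{Stanley} its $h$-vector has entries at least $\binom di$. Hence
\begin{equation}\label{eq:alpha}
\alpha_i\geq\binom di,\qquad0\leq i\leq d.
\end{equation}

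\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q$ be the convex hull of the interior lattice points of $P$. By \eqref{eq:gap} and Theorem \ref{thm:mixed} we have
\begin{equation}\label{eq:final}
d!\vol(P)-\Su(P)\geq \V(Q,P^{d-1})\geq2^{d-1}(n-1).
\end{equation}
Since $\Su(P)=2\,(d-1)!\,\lE_{d-1}(P)\geq2^d$, both inequalities follow. They are equalities for $C_d^\star(n)$, whose volume is $2^{d-1}(n+1)/d!$.

If the second inequality is an equality, then $\Su(P)=2^d$, and \eqref{eq:alpha} forces $\alpha_1=d$. So $P$ has only $2d$ boundary lattice points and is a cross-polytope. Its $2^d$ facets have total normalized volume $2^d$, and thus they are unimodular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
By \eqref{eq:final} we have $\sum_i\beta_i\geq2^{d-1}\beta_0$. For $d\leq4$ the symmetry of the $\beta_i$ leaves at most one value besides $\beta_0$, and so $\beta_i\geq\binom{d-1}{i}\beta_0$ for all $i$. Together with \eqref{eq:alpha} this gives the lower bounds on $\sa_i(P)=\alpha_i+\beta_{i-1}$. For $C_d^\star(n)$ they are all equalities, because their sum is one. Adding the bounds for $i$ and $d-i$, and recalling $\sa_0(P)=1$, we obtain \eqref{eq:coeff}.
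\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
We replace $\Z^4$ by the isomorphic lattice of integer vectors with even coordinate sum, and we consider the $24$-cell
\begin{equation*}
P=\{x\in\R^4:|x_i|+|x_j|\leq2,\ 1\leq i<j\leq4\}.
\end{equation*}
Its vertices $\pm2e_i$ and $(\pm1,\pm1,\pm1,\pm1)$ are lattice points, and the origin is its only interior lattice point. The lattice points of $P$ are the $41$ lattice points with coordinates in $\{0,\pm1\}$ and the $8$ points $\pm2e_i$. Those of $\inter(2P)$ are the same $41$ points and the $8\cdot13$ lattice points with one coordinate $\pm2$ and the others in $\{0,\pm1\}$. Hence $\sa_1(P)=\LE(P)-5=44$, and by Ehrhart's reciprocity law $\sa_3(P)=\LE(\inter(2P))-5=140$. For the cube $[-1,1]^4$ in $\Z^4$ both coefficients are $3^4-5=76$.
\end{proof}

\end{document}
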